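\documentclass[aps,prl,amsmath,amssymb,twocolumn]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Reachable Subspaces and Optimal Times of Zeno-Steered Distillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oscillator can be distilled into a subspace by measuring a system
coupled to it. For a Jaynes--Cummings coupling, steered by a Zeno effect
on the measured system alone, we determine all the subspaces that can be
reached without an energy cutoff, and the least error attainable for each
in a given time. No nontrivial subspace is reached exactly: the error is
at best Gaussian in time, and we find the sharp exponent.
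\end{abstract}

\maketitle

To distill a quantum system is to discard the part of its state lying
outside a chosen subspace and to leave the rest untouched. An ideal
distillation thus applies a projector $P$, whatever the initial state.
Operations of this kind are needed in state preparation, error detection
and sequential decoding. When the system is an oscillator that can be
addressed only through an auxiliary system, two questions arise. Which
projectors can be applied, and how long does it take?

Repeated measurements on a {\em Master} can purify a {\em Slave} coupled
to it~\cite{NTY}. Militello, Nakazato and Messina~\cite{MNM} proposed to
choose the outcome in advance by freezing selected transitions with a
continuous Zeno effect~\cite{FP}. For a trapped ion they obtained
approximations to $1-\sum_{n<q}\ket n\bra n$ and
$1-\ket{\bar n}\bra{\bar n}$. Their freezing agent is a second
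Master--Slave coupling, designed anew for each target. Work on linear
couplings has also produced an adiabatic projection on the vacuum or its
complement~\cite{Oi}, universal control of finitely many Fock
levels~\cite{Control}, number-selective operations based on quantum signal
processing~\cite{Majumdar,Ryan}, and speed limits for parity
measurement~\cite{Ryan} and state transfer~\cite{Furches}. The operators
generated by qubit-controlled displacements are understood when they
involve one quadrature~\cite{Sinanan}, whereas for two noncommuting
quadratures a characterization is lacking~\cite{NAQSP}. To our knowledge,
neither question above has been answered for a general subspace.

In this letter we answer both for a fixed Jaynes--Cummings coupling $g$
and a freely controllable Master of arbitrary size. The freezing agent
acts on the Master only. We show that the operators obtainable in a time
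$T$ are determined, up to normalization, by one number: their bandwidth in
phase space, with threshold $gT/2$. This gives the optimal error for every
target, and a necessary and sufficient condition for that error to tend to
zero. We then prove that no target, of finite or infinite dimension, has a
better error exponent than $e^{-g^2T^2/8}$.

Let the Slave be an oscillator, and let the Master consist of a qubit and
a register. In the interaction picture ($\hbar=1$) the only coupling is
\begin{equation}
H_0=g(\sigma_-a^\dagger+\sigma_+a).
\end{equation}
A protocol of duration at most $T$ applies to the Slave
\begin{equation}\label{V}
V=\bra{\phi_0}M_ne^{-i(H_0+K_n)t_n}\cdots
M_1e^{-i(H_0+K_1)t_1}M_0\ket{\phi_0},
\end{equation}
with $\sum_jt_j\le T$. Here the $K_j$ are bounded Master Hamiltonians of
any strength, and the $M_j$ are Master operators of norm at most one. This
covers gates, freezing agents, and any record of any number of Master
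measurements, with feedback.

Since Zeno dynamics is a strong-coupling limit, we denote by $\cK_T$ the
closure of the set of operators \eqref{V} in the strong operator topology.
Truncating the register to finitely many levels gives a strongly
convergent approximation of \eqref{V}, by the Dyson series in $K_j$. Thus
$V\in\cK_T$ means the following: for every Fock cutoff and every accuracy,
some finite Master reproduces $V$ below the cutoff, {\em always within the
same time} $T$. For an orthogonal projector $P\neq0,1$, the optimal error
is
\begin{equation}
\varepsilon(T)=\inf\{\|cV-P\|:\ V\in\cK_T,\ c\in\mathbb C\}.
\end{equation}
The constant $c$ accounts for conditioning on the record. We call $P$
{\em reachable} if $\varepsilon(T)\to0$ as $T\to\infty$.

Let $D(z)=e^{za^\dagger-\bar za}$ and $A_z=D(z)^\dagger AD(z)$. Then
$a_z=a+z$ and $D(u)_z=e_u(z)D(u)$, where $e_u(z)=e^{u\bar z-\bar uz}$ is a
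plane wave of wave number $2|u|$. Let $\cB_r$ be the space of bounded
operators $A$ such that every matrix element of $A_z$, as a function of
$z$, has its distributional Fourier transform supported in $|u|\le r$.
Informally, $A$ is a superposition of displacements no longer than $r$. We
call the least such $r$ the {\em bandwidth} of $A$. The space $\cB_r$ is
closed under adjoints and bounded weak limits.

We use three classical facts on band-limited functions~\cite{PW}, applied
to matrix elements. First, write $z=x_1+ix_2$. By the
Paley--Wiener--Schwartz theorem, $A\in\cB_r$ if and only if $A_z$ extends
to an entire function $A_x$ of $x\in\mathbb C^2$ that is
$O(e^{2r|\im x|})$. In that case
\begin{equation}\label{PWS}
\|A_x\|\le\|A\|e^{2r|\im x|}.
\end{equation}
In particular $\cB_r\cB_s\subset\cB_{r+s}$. Second, Bernstein's inequality
gives
\begin{equation}\label{Bern}
\|A_z-A\|\le2r|z|\,\|A\|,\qquad\|[a,A]\|\le2r\|A\|.
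\end{equation}
Third, for integrable $h$ put $h*A=\int h(z)A_z\,d^2z$ and
$\hat h(u)=\int he_u\,d^2z$. If $\hat h=\kappa$ on the disc $|u|\le r$,
with $r>0$, then $h*A=\kappa A$. (The usual statement requires a
neighborhood of the disc. The closed disc follows because dilations of $h$
converge to $h$ in $L^1$.)

The quantity that will govern distillation is
\begin{equation}
E(r)=\min_{A\in\cB_r}\|A-P\|.
\end{equation}
The minimum exists by weak compactness and is attained at a Hermitian $A$.
The function $E$ is nonincreasing and is the same for $P$ and $1-P$. The
choice $A=1/2$ gives $E\le1/2$, so a minimizer obeys $\|A-1/2\|\le1$.

We begin with what no protocol can do. Replacing $V$ by $V_z$ in \eqref{V}
adds $g(x_1\sigma_1+x_2\sigma_2)$ to each $K_j$, where
$\sigma_1=\sigma_++\sigma_-$ and $\sigma_2=i(\sigma_+-\sigma_-)$. This
perturbation is bounded, so the Dyson series defines an entire function of
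$x$. Its anti-Hermitian part has norm $g|\im x|$, whence
$\|V_x\|\le e^{gT|\im x|}$. Passing to limits,
\begin{equation}\label{cone}
\cK_T\subset\cB_{gT/2}.
\end{equation}

For the converse one could superpose displacements directly~\cite{LCU}.
The success amplitude would then be the inverse of the $L^1$ norm of their
coefficients, and this norm can be infinite for $A\in\cB_r$. We avoid the
difficulty by combining two Zeno stages with one Master operation.

Take as register $L^2(\mathbb C)$, with coordinate $k$, and fix $\rho>0$.
The expectation values of $\sigma_-$ fill the disc of radius $1/2$. For
$|k|\le\rho$ we may therefore choose, measurably in $k$, qubit states with
$\bra{s_k}\sigma_-\ket{s_k}=ik/(2\rho)$. For $|k|>\rho$ let $\ket{s_k}$ be
the ground state. Set
\begin{equation}
Z=\int d^2k\,\ket k\bra k\otimes\ket{s_k}\bra{s_k},\quad
H_\Lambda=H_0+\Lambda(1-Z).
\end{equation}
Let $\Psi(t)$ evolve under $ZH_0Z$ from a vector of finite Fock support in
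the range of $Z$, and put $\chi=(1-Z)H_0\Psi$. Then
\[
(i\partial_t-H_\Lambda)(\Psi-\chi/\Lambda)
=-\Lambda^{-1}(i\partial_t-H_0)\chi,
\]
so $e^{-iH_\Lambda t}\Psi(0)=\Psi(t)+O(1/\Lambda)$.

At $t=2\rho/g$ the Zeno evolution displaces the Slave by $k$ if
$|k|\le\rho$, and does nothing otherwise. Master gates take the qubit from
its ground state to $\ket{s_k}$ and back. In a time $2\rho/g$ we thus
obtain a unitary $W_\rho$ that agrees on $|k|\le\rho$ with
\begin{equation}
W=\int d^2k\,\ket k\bra k\otimes D(k).
\end{equation}
Using $s_{-k}$ gives $W_\rho^\dagger$. This is a register-controlled form
of the conditional displacement produced by strong driving~\cite{Solano}.

The unitary $W$ is of the type used in covariant cloning~\cite{Clone}. It
leaves a noisy copy of the Slave in the register, and the Master can act
on that copy. Define register operators
\[
(\tilde D(u)f)(k)=e^{i\im(k\bar u)}f(k+u).
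\]
They obey the same Weyl relations as
$D(k)D(u)=e^{i\im(k\bar u)}D(k+u)$. By the Stone--von Neumann theorem,
$D(u)\mapsto\tilde D(u)$ extends to a normal $*$-representation
$A\mapsto\tilde A$ of all bounded Slave operators.

On a Slave-valued function $\Psi(k)$ the Weyl relation gives
$(W^\dagger\tilde D(u)W\Psi)(k)=D(u)\Psi(k+u)$. Pass to the Fourier
representation $f(k)=\pi^{-1}\int e_k(z)\check f(z)\,d^2z$. The shift
becomes multiplication by $e_u(z)$, so $W^\dagger\tilde D(u)W$ is
multiplication by $D(u)_z$. By linearity and normality,
$W^\dagger\tilde AW$ is multiplication by $A_z$ for every bounded $A$, a
version of Fell's absorption principle. For normalized register states
$f_1,f_2$ it follows that
\begin{gather}\label{conv}
\bra{f_2}W^\dagger\tilde AW\ket{f_1}=h*A,\\
h=\overline{\check f_2}\,\check f_1,\qquad
\hat h(u)=\int\overline{f_2(k)}f_1(k+u)\,d^2k.\nonumber
\end{gather}
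If $\|A\|\le1$ and $f_j$ is supported in $|k|\le\rho_j$, we may replace
$W$ and $W^\dagger$ by $W_{\rho_1}$ and $W_{\rho_2}^\dagger$. The operator
\eqref{conv} is then realized in the time $2(\rho_1+\rho_2)/g$.

Now choose each $f_j$ constant on its disc, with $\rho_1<\rho_2$, as in
the kernel of de la Vall\'ee Poussin. For $|u|\le\rho_2-\rho_1$ the
shifted small disc lies inside the large one, so
$\hat h(u)=\rho_1/\rho_2$. The noise of the copy therefore cancels exactly
on band-limited operators. Taking $\rho_2=r/(1-\kappa)$ and
$\rho_1=\kappa\rho_2$, we arrive at our main result.

(I) {\em Every $V\in\cK_T$ has bandwidth at most $gT/2$. Conversely, if
$A\in\cB_r$, $r>0$, $\|A\|\le1$ and $0<\kappa<1$, then}
\begin{equation}\label{main}
\kappa A\in\cK_T\quad\text{\em for}\quad
T=\frac{2r}{g}\,\frac{1+\kappa}{1-\kappa}.
\end{equation}
{\em Consequently $E(gT/2)\le\varepsilon(T)\le E(r)$ for every target and
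all $0<r<gT/2$, and}
\begin{equation}\label{exact}
\varepsilon(T)=E(gT/2)
\end{equation}
{\em except possibly at the countably many jumps of $E$.}

The bounds on $\varepsilon$ follow from \eqref{cone}, and from
\eqref{main} applied to a normalized minimizer. The amplitude $\kappa$
depends only on the time allowed beyond $2r/g$.

A constant factor in time makes the distillation nearly deterministic. The
ideal nondestructive measurement is the isometry
$J=\ket1\otimes P+\ket0\otimes(1-P)$, which writes its outcome on a flag
qubit of the Master. With $A$ a minimizer for $E=E(r)$, put
\[
\Xi=\frac{\ket1\otimes A+\ket0\otimes(1-A)}{1+\sqrt2E}.
\]
Then $\|\Xi\|\le1$ and $\|\Xi-J\|\le2\sqrt2E$. Dilate $\tilde\Xi$ to a
Master unitary $M$, and let $U=W_{2r}^\dagger MW_r$. Both $U$ and
$U^\dagger$ take the time $6r/g$. Let $\Gamma_1$ project on the initial
Master state, and $\Gamma_2$ on the accepted final state with the flag
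left free. Equation \eqref{conv} with $\kappa=1/2$ gives
$\Gamma_2U\Gamma_1=\Xi/2$. One round of oblivious amplitude
amplification~\cite{OAA} yields
\[
-\Gamma_2U(2\Gamma_1-1)U^\dagger(2\Gamma_2-1)U\Gamma_1
=\tfrac12(3\Xi-\Xi\Xi^\dagger\Xi).
\]
This differs from $\Xi$ by at most
$\|1-\Xi^\dagger\Xi\|/2\le\|\Xi-J\|$. Hence {\em the full measurement $J$
is realized in the time $18r/g$, with no rescaling and with error at most
$6E(r)$.}

These protocols can also be run with a time-independent Hamiltonian, as in
Ref.~\cite{MNM}. Dilate the $M_j$ to unitaries and approximate them by
short pulses. This gives a piecewise constant $K(t)$, which we extend with
period $T$; let $U(t,s)$ be the propagator. Add to the Master a clock $s$
on a circle of length $T$, and use $H_0+K(s)-i\partial_s$~\cite{Howland}.
Its evolution over a time $T$ is multiplication by $U(s+T,s)$. This
reproduces $U(T,0)$ strongly as the clock state concentrates at $s=0$, and
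truncating $-i\partial_s$ is one more strong limit. Thus one cycle of the
original measurement scheme, with a static agent acting on the Master
alone, suffices.

We can now decide which targets are reachable. Let
$\omega(s)=\sup_{|z|\le s}\|P_z-P\|$. Applying \eqref{Bern} to $A-1/2$,
with $A$ a minimizer, gives $\omega(s)\le2E(r)+2rs$.

For a bound in the other direction, use \eqref{conv} with $A=P$. Let
$f_1=f_2=f$ be the Dirichlet ground state of the disc of radius $r/2$, so
that $h*P\in\cK_{2r/g}$. Here $h$ is a probability density with
$\int|z|^2h=\|\nabla f\|^2/4=(j_0/r)^2$, where $j_0<2.41$ is the first
zero of the Bessel function $J_0$. Subadditivity gives
$\omega(|z|)\le(1+|z|/s)\omega(s)$. With $s=j_0/r$ we get
$\|h*P-P\|\le2\omega(j_0/r)$. This proves the following criterion.

(II) {\em For all $r,s>0$,}
\begin{equation}\label{JB}
\tfrac12\omega(s)-rs\le E(r)\le2\omega(j_0/r).
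\end{equation}
{\em A subspace is therefore reachable if and only if
$\|D(z)^\dagger PD(z)-P\|\to0$ as $z\to0$.}

The operators with this continuity property form a $C^*$-algebra, familiar
from quantum harmonic analysis~\cite{Werner}, and \eqref{JB} is an
operator form of the Jackson and Bernstein estimates. What (I) adds is
that the projectors of this algebra are exactly the distillable ones.

It remains to ask how fast $E(r)$ can decay, and whether it can vanish.
Uncertainty principles restrict this for operators of finite rank and for
density matrices~\cite{UP}. They do not cover a projector with infinite
range and infinite kernel. For that we need an inequality valid for every
$P\ne0,1$.

Suppose that $P_z$ extends holomorphically to $|\im x|<\rho'/2$. For
$|\zeta|<\rho'$ let $Q(\zeta)$ be its value at $x=(-\zeta/2,i\zeta/2)$,
where $|\im x|=|\zeta|/2$. Formally
$Q=e^{\zeta a^\dagger}Pe^{-\zeta a^\dagger}$, and analytic continuation
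gives $Q^2=Q$ and $Q'=[a^\dagger,Q]$. We claim that
\begin{equation}\label{growth}
\max_{|\zeta|=\rho}\|Q(\zeta)\|\ge e^{\rho^2/2}\qquad(\rho<\rho').
\end{equation}
The vacuum projector gives equality. The proof uses an index to choose
between $P$ and $1-P$, builds a trace on the chosen subspace, and bounds a
determinant from below. It borrows the construction of traces from heat
kernels~\cite{Connes} and the inequality between quantum metric and Berry
curvature~\cite{Roy}. It is akin to the obstruction to strictly local
Chern bands~\cite{Chern}, but assumes neither periodicity nor a
topological property of $P$.

Let $\cA$ be the algebra of bounded operators for which $A_z$ is smooth in
norm. It contains $P$ and $Q(\zeta)$. It is closed under adjoints,
commutators with $a$ and $a^\dagger$, and holomorphic functional calculus.
Its elements preserve the domain of $a$ and the Schwartz space, on which
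the algebraic identities below are read.

Put $P^\perp=1-P$, $b=PaP$ and $b_\perp=P^\perp aP^\perp$, the last two
acting on the ranges of $P$ and $P^\perp$. The operator $b\oplus b_\perp$
differs from $a$ by an element of $\cA$. Now $a$ is Fredholm of index one
on its domain, which is compactly embedded in the Hilbert space. Therefore
$\ind b+\ind b_\perp=1$, and one of these two integers is nonpositive.
Since $\|1-Q\|=\|Q\|$ for any idempotent $Q\ne0,1$~\cite{Szyld}, we may
assume $\ind b\le0$.

On the range of $P$ set $L=bb^\dagger$, $w=e^{-\beta L}$,
$\Theta(\beta)=\Tr w$ and
$\langle\,\cdot\,\rangle_\beta=\Tr(w\,\cdot\,)/\Theta$. There
$\|b^\dagger\psi\|^2\ge\frac12\|a^\dagger\psi\|^2-{\rm const}\,\|\psi\|^2$.
The min--max principle then gives
$0<\Theta(1)\le\Theta(\beta)=O(1/\beta)$ for $\beta\le1$. By Jensen's
inequality, $e^{\beta\langle L\rangle_\beta/2}\le
\Theta(\beta/2)/\Theta(\beta)$. Hence
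$\beta^2\langle L\rangle_\beta\to0$ as $\beta\to0$.

The commutator
\[
C=[b,b^\dagger]=P-PaP^\perp a^\dagger P+Pa^\dagger P^\perp aP
\]
belongs to $P\cA P$. The nonzero eigenvalues of $L$ and of
$b^\dagger b=L-C$ coincide. The Peierls--Bogoliubov inequality thus yields
\[
\Theta\,e^{\beta\langle C\rangle_\beta}\le\Tr e^{-\beta(L-C)}
=\Theta+\ind b\le\Theta,
\]
that is, $\langle C\rangle_\beta\le0$.

Next let $Y$ be $b$, $b^\dagger$ or an element of $P\cA P$. Then $[L,Y]$
is at most linear in $b$ and $b^\dagger$, with coefficients in $P\cA P$.
So $[L,Y](1+L)^{-1/2}$ and $(1+L)^{-1/2}[L,Y]$ are bounded, say by $c_Y$.
The eigenvectors of $L$ are Schwartz vectors, because $L$ is $aa^\dagger$
plus terms of lower order. In that eigenbasis one checks
\[
[w,Y]=-\beta\int_0^1w^s[L,Y]w^{1-s}\,ds.
\]
For $s\le1/2$, the H\"older and Jensen inequalities bound the trace norm
of the integrand by
\[
c_Y\Theta\,\big\langle(1+L)^{\frac1{2(1-s)}}\big\rangle_\beta^{1-s}
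\le c_Y\Theta\,\langle1+L\rangle_\beta^{1/2}.
\]
The case $s\ge1/2$ is symmetric. Therefore $\|[w,Y]\|_1/\Theta\to0$ as
$\beta\to0$. Any weak$^*$ cluster point $\cT$ of the states
$\langle\,\cdot\,\rangle_\beta$ is then a state with
\begin{equation}\label{trace}
\cT(P)=1,\qquad\cT(C)\le0,\qquad\cT([Y,B])=0
\end{equation}
for all such $Y$ and all $B\in P\cA P$. In particular $\cT$ is a trace on
$P\cA P$.

Following Kato~\cite{Kato}, solve $S'=[Q',Q]S$ with $S(0)=1$. The solution
is holomorphic and invertible, and $Q=SPS^{-1}$. It lies in $\cA$, since
the displaced equation depends smoothly on $z$. Put $F=SP$ and
$G=PS^{-1}$, so that $Q=FG$. The operators $m_1=F^\dagger F$ and
$m_2=GG^\dagger$ are positive and invertible in $P\cA P$. Define
\[
\varphi(\zeta)=\cT(\ln m_1)+\cT(\ln m_2),\qquad\varphi(0)=0.
\]
The trace property gives
$\frac{d}{ds}\cT(\ln m_1^{s/2}m_2m_1^{s/2})=\cT(\ln m_1)$. Hence
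\begin{equation}\label{upper}
\varphi=\cT(\ln m_1^{1/2}m_2m_1^{1/2})
\le\ln\|m_1^{1/2}G\|^2=\ln\|Q\|^2.
\end{equation}

Let $v=Fm_1^{-1/2}$, so that $v^\dagger v=P$ and $\Pi=1-vv^\dagger$
projects on the orthogonal complement of the range of $Q$. Differentiating
twice,
\[
\partial_{\bar\zeta}\partial_\zeta\cT(\ln m_1)
=\partial_{\bar\zeta}\cT(m_1^{-1}F^\dagger F')
=\cT(m_1^{-1}F'^\dagger\Pi F').
\]
The same computation for $G^\dagger$ shows that $\cT(\ln m_2)$ is
subharmonic. Differentiating $F=QF$ gives $\Pi F'=\Pi a^\dagger F$.
Moreover $v^\dagger av=b+B$, with $B=v^\dagger[a,v]P\in P\cA P$. Using
$[a,a^\dagger]=1$ and \eqref{trace},
\begin{align*}
\partial_{\bar\zeta}\partial_\zeta\varphi
&\ge\cT(v^\dagger a\Pi a^\dagger v)\\
&\ge\cT(v^\dagger a\Pi a^\dagger v-v^\dagger a^\dagger\Pi av)\\
&=\cT(P-[b+B,b^\dagger+B^\dagger])=1-\cT(C)\ge1.
\end{align*}
Thus $\varphi-|\zeta|^2$ is subharmonic and vanishes at the origin. Its
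maximum on $|\zeta|=\rho$ is nonnegative, and \eqref{upper} gives
\eqref{growth}.

We apply this inequality in two ways. Suppose first that
$E(r)=O(e^{-cr^2})$ with $c>1/2$. Take minimizers $A^{(j)}\in\cB_j$ and
write $P=A^{(0)}+\sum_j(A^{(j+1)}-A^{(j)})$. By \eqref{PWS} the series of
entire extensions converges locally uniformly, and
\[
\|Q(\zeta)\|=O\Big(\sum_je^{-cj^2+(j+1)|\zeta|}\Big)
=O\big(e^{|\zeta|^2/(4c)+|\zeta|}\big).
\]
This contradicts \eqref{growth}.

Suppose next that $E=E(r)\le e^{-4r^2}/32$ for a single $r>0$. Take a
Hermitian minimizer $A$ and set $R=2A-1$. Then $\|R\|\le17/16$, and
$1-R^2\in\cB_{2r}$ has norm at most $5E$. The operator
\[
P_1=\tfrac12+\tfrac12R\,[1-(1-R^2)]^{-1/2}
\]
is an orthogonal projector, and $P_1\neq0,1$ because $R$ takes both signs.
Put $\rho=2r+(\ln2)/r$. For $|\im x|\le\rho/2$, \eqref{PWS} gives
$\|(1-R^2)_x\|\le5Ee^{2r\rho}\le5/8$. The binomial series therefore
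extends $P_1$ holomorphically to a slightly larger tube. The corresponding
$Q_1$ obeys $\|Q_1(\zeta)\|\le2e^{r\rho}$ on $|\zeta|=\rho$. But
$e^{\rho^2/2}=2^{\rho/(2r)}e^{r\rho}>2e^{r\rho}$, again contradicting
\eqref{growth}. Since $\varepsilon(T)\ge E(gT/2)$, we have proved a limit
common to all targets.

(III) {\em For every projector $P\neq0,1$ and every $T>0$,}
\begin{equation}\label{barrier}
\varepsilon(T)>\frac{e^{-g^2T^2}}{32},\qquad
\limsup_{T\to\infty}\frac{\ln\varepsilon(T)}{g^2T^2}\ge-\frac18 .
\end{equation}
{\em No nontrivial subspace can be distilled exactly in finite time,
however small a success probability is accepted.}

Let us turn to the trapped ion, for which $H_0$ describes the first red
sideband in the Lamb--Dicke limit. As a first application, let $P$ or
$1-P$ project on any subspace of the lowest $d$ Fock levels. This includes
both targets of Ref.~\cite{MNM}, and also subspaces spanned by arbitrary
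superpositions. By symmetry we may assume $P\le I_d$, where $I_d$ projects
on those levels.

For $u>0$ and $X=a+a^\dagger$ one has $D(u)=e^{-2tu}e^{tX}D(u)e^{-tX}$.
Normal ordering gives $\|e^{\pm tX}I_d\|^2\le e^{2t^2+4t\sqrt d}$ for
$t\ge0$. Optimizing $t$ and using rotation invariance, we find
\[
\|I_dD(u)I_d\|\le e^{-(|u|-2\sqrt d)^2/2}\qquad(|u|\ge2\sqrt d).
\]
Now truncate $P=\pi^{-1}\int\Tr[PD(-u)]D(u)\,d^2u$ to $|u|\le r$, with
$r\ge2\sqrt d$. By Plancherel's formula the squared Hilbert--Schmidt norm
of the remainder is at most
\[
d^2\!\int_r^\infty\!2u\,e^{-(u-2\sqrt d)^2}du
\le d^2(1+2\sqrt{\pi d})\,e^{-(r-2\sqrt d)^2}.
\]
By (I), for $gT>4\sqrt d$,
\begin{equation}\label{finite}
\varepsilon(T)\le3d^{5/4}e^{-(gT-4\sqrt d)^2/8}.
\end{equation}
The exponent $1/8$ in \eqref{barrier} is thus sharp, and all these targets
attain it.

As a second application, let $P$ project on a set of Fock states that
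contains exactly one of $\ket{n-1}$ and $\ket n$. For $A\in\cB_r$,
\[
\bra{n-1}[A,a]\ket n=\sqrt n\,(A_{n-1,n-1}-A_{nn}).
\]
Applying \eqref{Bern} to $A-1/2$, with $A$ a minimizer, gives
$1-2E(r)\le2r/\sqrt n$. Therefore
\begin{equation}\label{edge}
\varepsilon(T)\ge\frac12-\frac{gT}{2\sqrt n}.
\end{equation}
Together, \eqref{barrier}--\eqref{edge} show that removing the lowest $q$
levels, or the single level $q-1$, with error $\epsilon\le1/64$ takes a
time of exact order $(\sqrt q+\sqrt{\ln(1/\epsilon)})/g$. This holds with
or without postselection, and no higher sideband is needed.

If both the set and its complement are infinite, $n$ in \eqref{edge} can
be arbitrarily large, and $\varepsilon(T)=1/2$ for all $T$. {\em A set of
Fock states is thus reachable if and only if it is finite or cofinite.}
For parity, in particular, no protocol does better in norm than doing
nothing. The nonlinear sidebands of Ref.~\cite{MNM} do not change this
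conclusion. They are angular Fourier components of $D(i\eta e^{i\theta})$,
with $\eta$ the Lamb--Dicke parameter, and so lie in $\cB_\eta$. Every
operator they generate is then a norm limit of band-limited ones.

As a last application, we exhibit a reachable subspace of infinite
dimension and infinite codimension. Consider the coherent states
$\ket\alpha$ with $\alpha\in3(\mathbb Z+i\mathbb Z)$. Even after the cell
centers are added to this lattice, the off-diagonal moduli in a row of the
Gram matrix sum to $(\sum_{j\in\mathbb Z}e^{-9j^2/4})^2-1<1/2$. The closed
span of the original states therefore has infinite dimension and
codimension, and $\Sigma=\sum_\alpha\ket\alpha\bra\alpha$ has spectrum in
$\{0\}\cup[1/2,3/2]$.

Write $\Sigma_z=O(z)O(z)^\dagger$, where $O(z)$ has columns
$D(\alpha)\ket{-z}$. The entries of the Gram matrix of $O(z)-O(0)$ have
moduli that depend only on $\alpha-\alpha'$. They tend to zero with $z$
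under a common Gaussian bound. By Schur's test $\Sigma_z$ is norm
continuous. So is $P_z$, because the projector $P$ on the span is a
continuous function of $\Sigma$. By (II) this subspace is reachable.

In conclusion, a single Jaynes--Cummings coupling, steered by a Zeno
effect on the Master, distills exactly those subspaces whose projectors
vary continuously under displacements. The optimal error is the distance
from the target to the operators of bandwidth $gT/2$, and it is at best
Gaussian in $T$. The resource counted here is interaction time. The size
of the Master and the strength of the freezing agent grow with the input
energy and the required accuracy, and we have not optimized them. Three
questions remain open: the best constant in place of our factor nine for
deterministic operation, whether the exponent $1/8$ in \eqref{barrier}
holds at all large times and not only along a sequence, and what can be
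achieved by a Master consisting of one qubit.

\end{document}
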